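\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\prl}{\mathbin{\Vert}}
\newcommand{\ser}{\mathbin{\bowtie_q}}

\begin{document}

\title{A Short Proof of the Jackson--Sokal Sign Theorem\\
       for Multivariate Tutte Polynomials\\ of Graphs and Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson and Sokal deduced the zero-free interval $(1,32/27]$ of the chromatic
polynomial from a general theorem on the sign of the multivariate Tutte
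polynomial. Their induction uses a structural result of Oxley to find a
suitable edge. We prove their theorem in full generality by an induction in
which one edge weight is left indeterminate. Any other edge can then be used,
and no structure theorem is needed. The same induction yields two of their
conjectures, on zero-free regions for large 2-connected graphs.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (MSC) codes:}
05C31 (Primary); 05B35, 05C15, 82B20 (Secondary).

\section{Introduction}

The sign of the chromatic polynomial $P_G(q)$ is known on three real
intervals. The first two cases below are classical. The third is due to
Jackson \cite{Jackson}, and was extended to matroids in \cite{EHJ}.

\begin{theorem}\label{thm.chromatic}
If a loopless graph $G$ has $n$ vertices, $c$ components and $b$ blocks that
contain an edge, then $P_G(q)$ has sign $(-1)^n$ on $(-\infty,0)$, sign
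$(-1)^{n+c}$ on $(0,1)$, and sign $(-1)^{n+c+b}$ on $(1,32/27]$.
\end{theorem}

Jackson and Sokal \cite{JS} generalized these facts to the multivariate Tutte
polynomial
\begin{equation}\label{eq.def}
  \Zt_M(q,\bv)\;=\;\sum_{A\subseteq E}q^{-r(A)}\prod_{e\in A}v_e
\end{equation}
of a matroid $M$ with ground set $E$ and rank function $r$. Their central
result concerns sets of weights that are stable under the parallel and series
rules
\[
  u\prl v\;=\;(1+u)(1+v)-1,\qquad u\ser v\;=\;\frac{uv}{q+u+v}\,.
\]

\begin{theorem}[{Jackson--Sokal \cite[Theorems 6.1 and 6.4]{JS}}]
\label{thm.main}
Fix $q>0$, an integer $m\ge2$, a parity $\gamma\in\{0,1\}$ and a minor-closed
class $\M$ of matroids. Let $\V$ be a set of real numbers such that
\begin{itemize}
\item[(a)] $\V\subseteq(-2,-q/2)$;
\item[(b)] $\V$ is closed under $\prl$;
\item[(c)] $\V$ is closed under $\ser$;
\item[(d)] $(-1)^{r(N)+\gamma}\Zt_N(q,\bv)>0$ for every connected $N\in\M$
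  with exactly $m$ elements and all weights in $\V$.
\end{itemize}
If $M\in\M$ has $b$ components, each with at least $m$ elements, and all its
weights lie in $\V$, then $(-1)^{r(M)+\gamma b}\,\Zt_M(q,\bv)>0$.
\end{theorem}

Our aim is to give a simpler proof of Theorem~\ref{thm.main}. The proof in
\cite{JS}, which is the simplest we know of, reduces a parallel or series pair
if there is one. If there is none, it needs an element $e$ for which
$M\setminus e$ and $M/e$ are both connected, and this is where the difficulty
lies. For matroids the element is supplied by Oxley's work on
minor-minimally-connected matroids \cite[Proposition~3.5]{Oxley84}. For graphs
it is found by choosing an extremal 2-vertex cut, proving that one side is
3-connected, and reassembling the graph by a 2-sum
\cite[Proposition~6.2]{JS}.

The first point of this paper is that one need not search for such an element.
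We carry through the induction an \emph{identity} in one free weight, instead
of an inequality, and we take $e$ arbitrarily. If $M/e$ is disconnected, then
$M$ consists of two smaller matroids glued along $e$. We apply the inductive
hypothesis to one of them, with $v_e$ as the free weight, and glue the other
back on. Duality takes care of $M\setminus e$. This makes no use of Oxley's
theorem, of 3-connectivity, or of an extremal choice, and one argument serves
for graphs and matroids.

The second point is that the identity contains more information than the sign.
It quickly gives Conjectures 10.1 and 10.2 of \cite{JS}, of which we know no
earlier proof. Ok and Perrett \cite{OP} have proved most of the complementary
conjecture, on the density of zeros.

The tools are old. Matroids with a distinguished element, their decomposition
when $M/e$ is disconnected, and the resulting splitting of the Tutte polynomial
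are due to Brylawski \cite{Brylawski}. Effective weights of two-terminal graphs
are standard \cite{Sokal,DJ}. The invariant sets $\V$, and all the explicit
intervals in Sections~\ref{sec.diamond}--\ref{sec.above}, come from \cite{JS}.

Section~\ref{sec.Z} collects the identities we need, and
Section~\ref{sec.abstract} proves Theorem~\ref{thm.main}. The remaining
sections are applications. In Sections~\ref{sec.diamond}--\ref{sec.above} we
recover the zero-free regions of \cite{JS}, and in Section~\ref{sec.further} we
prove the two conjectures. We do not revisit the results of \cite{JS} on
derivatives or on optimality.

\section{The multivariate Tutte polynomial}\label{sec.Z}

\subsection{Conventions for graphs and matroids}

Two distinct elements of a matroid lie in the same \emph{component} if some
circuit contains both. A matroid is the direct sum of its components, and its
dual has the same components \cite[Chapter~4]{OxleyBook}. We call it
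\emph{connected} (``2-connected'' in \cite{JS}) if it has one component.

For a graph $G=(V,E)$, let
$Z_G(q,\bv)=\sum_{A\subseteq E}q^{k(A)}\prod_{e\in A}v_e$, where $k(A)$ counts
the components of $(V,A)$. Then $Z_G=q^{|V|}\Zt_{M(G)}$, where $M(G)$ is the
cycle matroid, and $P_G(q)=Z_G(q,-1)$. The rank of $M(G)$ is $|V|-k(E)$, and
its components are the blocks of $G$ that contain an edge. So the graph version
of Theorem~\ref{thm.main} is the case in which $\M$ consists of the cycle
matroids of a minor-closed class of graphs.

Except in Proposition~\ref{prop.negative}, $q$ is a fixed positive number. We
absorb the sign by putting
\[
  F_M(\bv)\;=\;(-q)^{r(M)}\,\Zt_M(q,\bv).
\]

\subsection{Elementary identities}

The first four identities are standard and follow directly from \eqref{eq.def};
see \cite{Sokal}.

\medskip
{\bf Factorization.} $F_M$ is multiplicative over direct sums. A loop
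contributes $1+v_e$ and a coloop contributes $-(q+v_e)$.

\medskip
{\bf Deletion-contraction.} If $e$ is neither a loop nor a coloop, then
\begin{equation}\label{eq.delcon}
  F_M\;=\;F_{M\setminus e}+(-v_e)\,F_{M/e}.
\end{equation}

{\bf Parallel reduction.} If $e$ and $f$ are parallel, then deleting $f$ and
giving $e$ the weight $v_e\prl v_f$ does not change $F_M$. For the matroid
$U_{1,m}$ of $m$ parallel elements this gives
\begin{equation}\label{eq.U1m}
  F_{U_{1,m}}\;=\;1-q-\prod_e(1+v_e).
\end{equation}

{\bf Duality.} For nonzero weights,
\begin{equation}\label{eq.dual}
  F_M(\bv)\;=\;q^{-r(M^*)}\Bigl(\prod_{e\in E}(-v_e)\Bigr)F_{M^*}(q/\bv).
\end{equation}

{\bf Gluing along an element.} Let $e$ be a non-loop, let $E=E_1\cup E_2$ with
$E_1\cap E_2=\{e\}$, and put $M_i=M|E_i$. We write
\[
  M=M_1\cup_e M_2 \qquad\text{if}\qquad M/e=(M_1/e)\oplus(M_2/e).
\]
This is Brylawski's parallel connection. The example to keep in mind is the
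union of two graphs that share just the edge $e$ and its ends. For such graphs
the following well-known facts are evident; we include the proof for matroids.

\begin{lemma}\label{lem.glue}
Let $M=M_1\cup_e M_2$.
\begin{itemize}
\item[(a)] $M$ is connected if and only if $M_1$ and $M_2$ are.
\item[(b)] If $e$ is not a coloop of $M_1$, then
  $F_M=\alpha F_{M_1\setminus e}+\beta F_{M_1/e}$, where $\alpha$ and $\beta$
  depend only on $M_2$, $e$ and the weights on $E_2$.
\item[(c)] Let $f\in E_1-e$. Then $M\setminus f=(M_1\setminus f)\cup_e M_2$.
  If $\{e,f\}$ is independent, then also $M/f=(M_1/f)\cup_e M_2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $C$ is a circuit through $e$, then $C-e$ is a circuit of $M/e$, so $C$ lies
in $E_1$ or in $E_2$. This gives (a), since each of the three matroids is
connected exactly when all its other elements share a circuit with $e$.

It also shows that, for $A\subseteq E_1-e$ and $B\subseteq E_2$, the set
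$A\cup B$ spans $e$ only if $A$ or $B$ does. Contracting $e$ lowers the rank of
a set by $1$ if the set spans $e$, and by $0$ otherwise. As rank in $M/e$ is
additive over the two sides, we get
\begin{equation}\label{eq.rank}
  r(A\cup B)\;=\;r(B)+
  \begin{cases}
    r_{M_1/e}(A) & \text{if $B$ spans $e$,}\\
    r_{M_1\setminus e}(A) & \text{otherwise.}
  \end{cases}
\end{equation}
For (b), insert this in \eqref{eq.def}, sum over $A$ first, and use
$r(M)=r(M_2)+r(M_1/e)=r(M_2)-1+r(M_1\setminus e)$.

For (c), deleting or contracting $f$ preserves the direct sum decomposition of
$M/e$, so we need only check that $(M/f)|E_2=M_2$. This holds because
\eqref{eq.rank} gives $r(B\cup f)=r(B)+1$ when $\{e,f\}$ is independent.
\end{proof}

\section{The abstract theorem}\label{sec.abstract}

Call a set $\V$ of negative numbers \emph{admissible} if both $\V$ and $q/\V$
are closed under $\prl$. If $\V$ is admissible, so is $q/\V$. Since
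$q/(u\ser v)=(q/u)\prl(q/v)$, hypotheses (a)--(c) of Theorem~\ref{thm.main}
imply that $\V$ is admissible.

\begin{proposition}\label{prop.reduce}
Let $\V$ be admissible, let $M$ be a connected matroid with at least three
elements, and let $p\in E$. Fix weights in $\V$ on $E-p$, and leave $v_p$
indeterminate. Then, as a polynomial in $v_p$, $F_M$ is a nonempty finite sum
\begin{equation}\label{eq.reduce}
  F_M\;=\;\sum_i c_i\,F_{N_i}\qquad\text{with constants }c_i>0.
\end{equation}
Here each $N_i$ is connected, is obtained from $M$ by deleting or contracting
one element other than $p$, and carries the weight $v_p$ on $p$ and fixed
weights in $\V$ elsewhere.
\end{proposition}

\begin{proof}
We use induction on $|E|$, for all admissible sets at once. Take any $e\ne p$.

\smallskip
(i) \emph{Both $M\setminus e$ and $M/e$ are connected.} Then \eqref{eq.delcon}
is the required identity.

\smallskip
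(ii) \emph{$M/e$ is disconnected.} Write $M=M_1\cup_e M_2$, where $E_1-e$ is a
component of $M/e$ that avoids $p$. Both $M_1$ and $M_2$ are connected, by
Lemma~\ref{lem.glue}(a). If $M_1$ has two elements (as it must when $|E|=3$),
they are parallel, and parallel reduction to $M_2$ gives the identity.

Otherwise, apply the inductive hypothesis to $M_1$ with $e$ in the role of $p$.
It gives $F_{M_1}=\sum_i c_iF_{L_i}$ as polynomials in $v_e$. Since $M_1$ and
the $L_i$ are connected and have at least two elements, they have no loops or
coloops. So we can compare coefficients using \eqref{eq.delcon}:
\[
  F_{M_1\setminus e}=\sum_i c_iF_{L_i\setminus e},\qquad
  F_{M_1/e}=\sum_i c_iF_{L_i/e}.
\]
The deletion or contraction that turns $M_1$ into $L_i$ turns $M$ into the
connected matroid $N_i=L_i\cup_e M_2$, by Lemma~\ref{lem.glue}(a,c). Give $N_i$
the weights of $L_i$ and $M_2$. Multiplying the two displayed equations by the
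$\alpha$ and $\beta$ of Lemma~\ref{lem.glue}(b) and adding, we obtain
\eqref{eq.reduce}.

\smallskip
(iii) \emph{$M\setminus e$ is disconnected.} Then $M^*/e$ is disconnected, so
case (ii) applies to $M^*$ with the weights $q/\bv$ and the admissible set
$q/\V$. Multiply the resulting identity by $-v_p$ and apply \eqref{eq.dual} to
each term. All the other factors in \eqref{eq.dual} are positive constants, so
we obtain \eqref{eq.reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By factorization, it suffices to show that $(-1)^\gamma F_M>0$ for connected
$M\in\M$ with $|E|\ge m$. For $|E|=m$ this is hypothesis (d), and
\eqref{eq.reduce} carries it from each size to the next.
\end{proof}

\noindent{\bf Remark.} Followed to its end, the recursion performs one parallel
reduction, series reduction or deletion-contraction somewhere in $M$. These are
the moves used in \cite{JS}. The existence of a move that preserves
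connectivity, which was the structural input there, is here a by-product.

\section{The diamond interval}\label{sec.diamond}

The applications are easiest in the variables $y_e=1+v_e$, which multiply
under $\prl$; a similar computation appears in \cite[Section~3]{BHR}. For
$0<s<1$ put
\[
  I(s)=\Bigl[-1-s,\;-\frac{q}{1+s}\Bigr],\qquad
  t=1-\frac{q}{1+s},\qquad h(s)=(1+s)(1-s^2).
\]
Thus $v_e\in I(s)$ means $-s\le y_e\le t$. The intervals $I(s)$ grow with $s$
and are \emph{self-dual}, that is, invariant under $v\mapsto q/v$.

\begin{lemma}\label{lem.interval}
If $q\le h(s)$, or equivalently $s^2\le t$, then both $I(s)$ and its interior
satisfy hypotheses (a)--(c) of Theorem~\ref{thm.main}, and both contain $-1$.
\end{lemma}

\begin{proof}
Hypothesis (a) holds because $s<1$. We have $-s<0<s^2\le t<1$, so $[-s,t]$ and
$(-s,t)$ contain $0$ and are closed under multiplication. This gives (b), and
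(c) follows by self-duality.
\end{proof}

The function $h$ increases from $h(0)=1$ to its maximum $h(1/3)=32/27$, and
then decreases to $h(1)=0$. For $0<q\le32/27$, let $s_\Diamond$ be the solution
of $h(s)=q$ in $[1/3,1)$. Then $I_\Diamond(q)=I(s_\Diamond)$ is the largest
interval given by Lemma~\ref{lem.interval}. It is the \emph{diamond interval}
of \cite{JS}, because the substitution $v=-q/(1+s)$ turns their cubic
$v^3-2qv-q^2=0$ into $h(s)=q$.

\section{The intervals \boldmath$q\in(-\infty,0)$ and $q\in(0,1)$}
\label{sec.below}

Connectivity plays no part when $q<0$. For completeness we recall the argument
of \cite[Section~4]{JS}.

\begin{proposition}\label{prop.negative}
If $M$ is loopless, $q<0$ and all weights lie in $[-2,0]$, then $\Zt_M>0$.
\end{proposition}

\begin{proof}
Use induction on $|E|$, starting from the empty matroid. Reduce a parallel pair
if there is one; the new weight lies in $[-2,0]$. Otherwise $M\setminus e$ and
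$M/e$ are loopless for any $e$, and
$\Zt_M=\Zt_{M\setminus e}+(v_e/q)\Zt_{M/e}>0$.
\end{proof}

For $0<q<1$ we obtain the intervals of
\cite[Corollaries 7.1 and 7.4--7.6]{JS}. For $m=3$ we give the larger of the
two intervals found there.

\begin{corollary}\label{cor.below}
Let $0<q<1$. For $m=2,3,4$ respectively, define $s\in(0,1)$ by
\[
  s^2=1-q,\qquad s^2t=1-q,\qquad s^4=1-q.
\]
If every component of $M$ has at least $m$ elements and all weights lie in the
interior of $I(s)$, then $(-1)^{r(M)}\Zt_M>0$.
\end{corollary}

\begin{proof}
From $q=(1+s)(1-t)$ we find that $t$ equals $s$, $s/(1+s-s^2)$ and
$s(1-s+s^2)$ in the three cases. Hence $s^2\le t\le s$, and
Lemma~\ref{lem.interval} applies. We check hypothesis (d) with $\gamma=0$.

A product of $m$ numbers in $(-s,t)$ is less than $1-q$. So $F>0$ for $U_{1,m}$
and its dual, by \eqref{eq.U1m} and \eqref{eq.dual}. Two connected matroids
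remain, both with $m=4$. The first is the triangle with a doubled edge.
Parallel reduction gives a triangle with one weight in the self-dual interval
$|1+v|<s^2=\sqrt{1-q}$. Its dual is $U_{1,3}$ with $|y_1y_2y_3|<s^4=1-q$, so
$F>0$. The second is $U_{2,4}$, for which
\[
  F=\prod_e y_e+(1-q)\Bigl(3-q-\sum_e y_e\Bigr).
\]
This is affine in each $y_e$, so it suffices to take each $y_e\in\{-s,t\}$. By
duality we may assume that at least two of them equal $-s$. Then $\sum y_e\le0$
and $\prod y_e\ge-(1-q)$, so $F\ge(1-q)(2-q)>0$.
\end{proof}

By factorization, loops with $v_e>-1$ and coloops with $v_e<-q$ may also be
allowed. The case $m=2$ then becomes \cite[Theorems 5.1 and 5.5]{JS}.

\section{The interval \boldmath$q\in(1,32/27]$}\label{sec.above}

Next we recover \cite[Corollaries 9.1--9.3]{JS}. Put $s_2=q-1+\sqrt{q^2-q}$ and
$s_3=(q-1)^{1/3}$.

\begin{corollary}\label{cor.above}
Let $1<q\le32/27$ and $m\in\{2,3\}$. Let $\V_m$ be the interior of $I(s_m)$ if
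$q\le9/8$, and let $\V_m=I_\Diamond(q)$ if $q>9/8$. If $M$ has $b$ components,
each with at least $m$ elements, and all weights lie in $\V_m$, then
$(-1)^{r(M)+b}\,\Zt_M>0$.
\end{corollary}

\begin{proof}
The connected matroids with $m$ elements are $U_{1,m}$ and its dual. So, for a
self-dual interval, hypothesis (d) with $\gamma=1$ says that
$y_1\cdots y_m>1-q$. Suppose that $q\le h(s)$, so that $0<t<s$. The minimum of
this product for weights in $I(s)$ is $-st$ for $m=2$ and $-s^3$ for $m=3$, and
it is not attained in the interior. The minimum is at least $1-q$ exactly when
$q\ge g_m(s)$, and exceeds it when $q>g_m(s)$, where
\[
  g_2(s)=\frac{(1+s)^2}{1+2s},\qquad g_3(s)=1+s^3.
\]
Both functions are increasing, and $g_m(s_m)=q$. Moreover $g_m\le h$ on
$[0,1/2]$, and $g_m(1/2)=h(1/2)=9/8$.

If $q\le9/8$, then $s_m\le1/2$, so $g_m(s_m)=q\le h(s_m)$. If $q>9/8$, then
$s_\Diamond<1/2$, so $g_m(s_\Diamond)<q=h(s_\Diamond)$. In both cases (d)
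holds, and Lemma~\ref{lem.interval} gives (a)--(c).
\end{proof}

Theorem~\ref{thm.chromatic} follows by setting $v_e=-1$ in
Proposition~\ref{prop.negative} and in the case $m=2$ of
Corollaries~\ref{cor.below} and~\ref{cor.above}, since each bridge contributes
a factor $1-q$ to $F$.

\medskip
\noindent{\bf Remark.} In \cite{JS} the value $q=9/8$ is listed under both the
open and the closed interval. The open one is the correct reading, since
$F_{U_{1,2}}(-3/2,-3/4)=0$ at $q=9/8$.

\section{Further refinements: large connected matroids}\label{sec.further}

So far the free weight has served only to make the induction work. It also
shows that, seen from any one element, the rest of a connected matroid acts as
a single element with weight in $\V$. For series-parallel graphs this is
immediate from the closure of $\V$, and is exploited in \cite{BHR}.

\begin{corollary}\label{cor.effective}
Let $\V$ be an admissible interval, let $M$ be connected with at least two
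elements, and let $p\in E$. Fix weights in $\V$ on $E-p$. Then there exist
$c>0$ and $w\in\V$ such that
\[
  F_M\;=\;c\,\bigl[\,1-q-(1+v_p)(1+w)\,\bigr]\qquad\text{for all }v_p.
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop.reduce} repeatedly, until every term has two
elements. By \eqref{eq.U1m}, the result is
$F_M=\sum_i c_i[1-q-(1+v_p)(1+w_i)]$ with $c_i>0$ and $w_i\in\V$. Take
$c=\sum_i c_i$ and $w=\sum_i c_iw_i/c$.
\end{proof}

For weights in $I_\Diamond(q)$, one weight equal to $-1$ therefore forces $F_M$
to have the sign of $1-q$. Averaging spreads this sign over most of the
interval.

\begin{theorem}\label{thm.large}
Let $0<q\le32/27$ with $q\ne1$. Let $M$ be a connected matroid with $k\ge2$
elements, and put
\[
  \theta=\frac{k|q-1|}{1+k|q-1|}\,.
\]
If $-\theta s_\Diamond\le 1+v_e\le\theta s_\Diamond^2$ for all $e$, then
$F_M/(1-q)>0$.
\end{theorem}

\begin{proof}
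Regard $H=F_M/(1-q)$ as a function of the variables $y_e=1+v_e$. In these
variables $I_\Diamond(q)$ is $[-s_\Diamond,s_\Diamond^2]$, and we must show
that $H(\theta\bz)>0$ for $\bz\in[-s_\Diamond,s_\Diamond^2]^E$. Let $\bz^S$ be
$\bz$ with the coordinates in $S$ replaced by $0$. By
Corollary~\ref{cor.effective}, $H(\bz^S)>0$ whenever $S\ne\varnothing$. The
same corollary gives, for each $e$, a number
$\eta_e\in[-s_\Diamond,s_\Diamond^2]$ with
\begin{equation}\label{eq.compare}
  H(\bz)\;=\;H(\bz^{\{e\}})\Bigl(1+\frac{z_e\eta_e}{q-1}\Bigr)
  \;>\;-\frac{H(\bz^{\{e\}})}{|q-1|}\,.
\end{equation}
Now $H$ is affine in each variable. Expanding, and dropping the terms with
$|S|\ge2$, we get
\[
  H(\theta\bz)=\sum_{S\subseteq E}\theta^{k-|S|}(1-\theta)^{|S|}H(\bz^S)
  \;\ge\;\theta^{k-1}\sum_{e\in E}
     \Bigl[\frac{\theta}{k}H(\bz)+(1-\theta)H(\bz^{\{e\}})\Bigr].
\]
Each bracket is positive by \eqref{eq.compare}, because
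$\theta/k=(1-\theta)|q-1|$.
\end{proof}

\begin{corollary}\label{cor.conjectures}
Let $0<q\le32/27$ with $q\ne1$. There are self-dual intervals
$J_2\subsetneq J_3\subsetneq\cdots$, whose endpoints converge to those of
$I_\Diamond(q)$, such that $F_M/(1-q)>0$ for every connected matroid $M$ with
at least $m$ elements and all weights in $J_m$.
\end{corollary}

\begin{proof}
Let $\sigma_m$ be the supremum of those $s\in(0,s_\Diamond]$ for which $I(s)$
has the sign property required of $J_m$. The sequence $\sigma_m$ is
nondecreasing, and $-1$ is interior to $I(\sigma_2)$ by
Corollaries~\ref{cor.below} and~\ref{cor.above}. For $s<s_\Diamond$, the
interval $I(s)$ is a compact subset of the interior of $I_\Diamond(q)$. Since
$\theta\to1$ as $k\to\infty$, Theorem~\ref{thm.large} shows that
$\sigma_m\to s_\Diamond$. Take $J_m=I(\sigma_m-\delta/m)$ with $\delta>0$
small.
\end{proof}

For a loopless 2-connected graph with $n$ vertices, the conclusion reads
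$(-1)^{n-1}Z_G>0$ if $0<q<1$, and $(-1)^nZ_G>0$ if $1<q\le32/27$. These are
Conjectures 10.1 and 10.2 of \cite{JS}. The limiting interval $I_\Diamond(q)$
cannot be enlarged \cite[Corollary~8.7]{JS}.

\end{document}
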